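\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cell}{\Theta_2}
\newcommand{\nq}{{[n;\mathbf{q}]}}
\newcommand{\mpp}{{[m;\mathbf{p}]}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\lbox}{\hat{\square}}
\newcommand{\ltim}{\mathbin{\hat{\times}}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Hh}{\mathcal{H}_h}
\newcommand{\Hv}{\mathcal{H}_v}
\newcommand{\Ha}{\mathcal{H}'_h}
\newcommand{\Eh}{\mathcal{E}_h}
\newcommand{\Ev}{\mathcal{E}_v}
\newcommand{\JA}{\mathcal{J}_A}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}

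\title[Inner horns via the box product]{A short proof of the inner horn characterisation of 2-quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Yuki Maehara says that David Oury's inner horn inclusions and equivalence extensions detect the fibrations into a 2-quasi-category.
We give a short proof of it, for both of the notions of horizontal horn that he considers.
The main step is an induction on the number of variables in a Leibniz box product, which replaces the case-by-case analysis of hyperfaces in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-categories are convenient largely because they are defined by filling inner horns, so that statements about them can be proved one simplex at a time.
Their $(\infty,2)$-categorical counterparts, Dimitri Ara's \emph{2-quasi-categories} \cite{Ara}, are defined less directly.
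They are the fibrant objects of a model structure on presheaves over Andr\'e Joyal's category $\cell$, and the set $\JA$ of maps that detects them involves spine inclusions and their iterated Leibniz products.

Yuki Maehara \cite[Theorem 6.1]{Maehara} showed that $\JA$ can be traded for the inner horn inclusions and equivalence extensions of David Oury \cite{Oury}, and later applied this to the Gray tensor product \cite{Maehara:Gray}.
His proof attaches hyperfaces one at a time and computes their intersections case by case.
It needs further filtrations for the vertical equivalence extensions, for the horizontal ones, and for a second kind of horizontal horn.
It also quotes Oury's theorem on Leibniz products of anodyne extensions.
Here we prove the same theorem by a shorter route, without assuming that result.

Oury's horns and vertical equivalence extensions are Leibniz box products $\lbox_n(u;a_1,\dots,a_n)$ of particular simplicial inclusions.
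Allowing the $a_i$ to be arbitrary inclusions makes it possible to argue by induction on $n$.
Indeed, the passage from the $k$-th horizontal horn to the boundary is a pushout of a Leibniz box product with one variable fewer, in which $a_k$ and $a_{k+1}$ are merged into their Leibniz product (Lemma~\ref{merge}).
Once the horizontal horn inclusions are known to be trivial cofibrations, cancellation therefore reduces both vertical families to the case $n=1$, where the box product is just suspension.
Stopping part of the way to the boundary gives the second kind of horizontal horn.
What is left is one gluing argument for cellular sets and two for simplicial sets.
Beyond elementary homotopical algebra, we use only Ara's description of his model structure and Joyal's theorem on Leibniz products of inner anodyne maps of simplicial sets.

Several of the ingredients are not new.
The box product is Oury's extension of Charles Rezk's intertwining functor \cite{Rezk}.
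Lemmas~\ref{saturation} and~\ref{regroup} and Proposition~\ref{anodyne} are versions of Oury's calculus, of which Harry Gindi has published a general account \cite{Gindi}; we prove what we need.
Gindi also characterises the fibrations between fibrant objects of a purely horizontal model structure, and compares that structure with one of Rezk's.
This parallels the horizontal part of Section~\ref{comparison}, but he treats the vertical direction by Bousfield localisation.
The passage from spines to horns by cancellation is due to Joyal and Myles Tierney \cite[Lemma 3.5]{JT} and is also Maehara's strategy.
Our three gluing arguments adapt ideas from \cite{Maehara}, and we say which as they occur.

Section~\ref{background} fixes definitions, and Section~\ref{calculus} sets up the calculus of Leibniz box products.
Ara's and Oury's generators are compared in Section~\ref{comparison}, and the second kind of horn is treated in Section~\ref{alternative}.
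The theorem is assembled in Section~\ref{final}.

\section{Background}\label{background}

\subsection{Saturated classes and gluing}
A class of monomorphisms of presheaves is \emph{saturated} if it is closed under pushouts, transfinite composites and retracts.
We write $\sat(S)$ for the least saturated class containing $S$.
A map that \emph{lifts against} $S$, meaning that it has the right lifting property with respect to each member of $S$, also lifts against $\sat(S)$.
A class has \emph{right cancellation} if it contains a monomorphism $g$ whenever it contains $f$ and $gf$.

We regard monomorphisms as inclusions $A\subset B$, and call the elements of $B\setminus A$ \emph{new}.
Colimits of presheaves are pointwise, so a commutative square from one inclusion to another is a pushout exactly when it restricts to a bijection between the new elements.
This criterion can be iterated.

\begin{lemma}\label{gluing}
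Let $A\subset B$ be an inclusion, and let $C_s\subset D_s$ and $\phi_s:D_s\to B$ be inclusions and maps indexed by a well-ordered set.
Suppose that:
\begin{itemize}
\item[(a)] the $\phi_s$ restrict to a bijection $\coprod_s(D_s\setminus C_s)\to B\setminus A$; and
\item[(b)] $\phi_s(C_s)$ is contained in $A_s=A\cup\bigcup_{t<s}\phi_t(D_t)$ for each $s$.
\end{itemize}
Then each $A_s\subset A_s\cup\phi_s(D_s)$ is a pushout of $C_s\subset D_s$, and $A\subset B$ is the composite of these inclusions.
\end{lemma}
\begin{proof}
By induction, $A_s$ is the disjoint union of $A$ and the $\phi_t(D_t\setminus C_t)$ with $t<s$.
So the criterion applies at each step.
\end{proof}

The \emph{Leibniz product} of inclusions $a_i:A_i\subset B_i$, written $a_1\ltim\cdots\ltim a_r$, is the inclusion into $B_1\times\dots\times B_r$ whose new elements are the tuples of new elements.
For $r=0$ it is the inclusion of the empty presheaf into the terminal one.
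For a fixed inclusion $v$, the inclusions $g$ such that $v\ltim g$ lies in a given saturated class again form a saturated class.

\subsection{Simplicial sets}
We write $\partial_n:\partial\Delta[n]\subset\Delta[n]$ and $\lambda^k_n:\Lambda^k[n]\subset\Delta[n]$ for the boundary and horn inclusions.
The saturation of the $\partial_n$ is the class of all monomorphisms, and that of the $\lambda^k_n$ with $0<k<n$ is the class of \emph{inner anodyne} maps.
By the small object argument, the corresponding statements hold in every slice category.
Let $I[n]\subset\Delta[n]$ be the union of the edges $\{i-1,i\}$, with $I[0]=\Delta[0]$.
Let $J$ be the nerve of the category $\{\lozenge\cong\blacklozenge\}$, and let $e:\Delta[0]\to J$ pick out $\lozenge$.

\begin{theorem}[Joyal; see {\cite[Corollary 2.3.2.4]{HTT}}]\label{Joyal}
The Leibniz product of an inner anodyne map and a monomorphism of simplicial sets is inner anodyne.
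\end{theorem}

We will recognise inner anodyne maps by the familiar device of pairing simplices, for which see also \cite{Moss}.

\begin{lemma}\label{pairing}
Let $A\subset B$ be an inclusion of simplicial sets whose non-degenerate new simplices are partitioned into pairs $\{z,z'\}$.
Suppose that $z'$ is obtained from $z$ by deleting a vertex, the \emph{pivot}, which is neither first nor last.
Suppose also that the pairs are well ordered so that deleting any other vertex of $z$ gives either a simplex of $A$ or a possibly trivial degeneracy of a member of an earlier pair.
Then $A\subset B$ is inner anodyne.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{gluing} to the maps $z:\Delta[m]\to B$ and the horns at their pivots.
Condition (a) is the Eilenberg--Zilber lemma.
\end{proof}

\subsection{Cellular sets}
The objects of $\cell$ are the 2-categories $\nq=[n;q_1,\dots,q_n]$ with objects $0,\dots,n$, where $\hom(s,t)$ is the poset $[q_{s+1}]\times\dots\times[q_t]$ if $s\le t$ and is empty otherwise.
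A morphism $[\alpha;\boldsymbol\alpha]:\mpp\to\nq$ consists of a map $\alpha:[m]\to[n]$ in $\Delta$ and \emph{components} $\alpha_i:[p_\ell]\to[q_i]$ for $\alpha(\ell-1)<i\le\alpha(\ell)$.
Presheaves on $\cell$ are called \emph{cellular sets} and their elements \emph{cells}; the representable ones are written $\cell\nq$.
A simplicial set $M$ is regarded as the cellular set $\mpp\mapsto M_m$.
This is a full embedding that preserves limits and colimits, and it identifies $\Delta[n]$ with $\cell[n;\mathbf 0]$.

A \emph{face} of $\nq$ is a morphism into it that is injective on objects and on hom-posets.
It amounts to a non-empty set of objects together with a non-empty chain in $\hom(s,t)$ for each two consecutive members $s<t$ of that set.
Faces are monic, and a proper face has \emph{dimension} less than $\dim\nq=n+\sum_iq_i$.
The \emph{hyperfaces}, or faces of codimension one, are of three kinds.
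\begin{itemize}
\item A vertical hyperface omits one element of some $[q_i]$ with $q_i\ge1$.
\item For $0<k<n$, the hyperface $\delta_h^{k;\sigma}$ omits the object $k$ and retains a \emph{shuffle} $\sigma$, that is, a maximal chain in $[q_k]\times[q_{k+1}]$.
\item There is a hyperface omitting the object $0$ if $q_1=0$, and one omitting the object $n$ if $q_n=0$.
\end{itemize}

\subsection{The box product}
Let $L$ be a simplicial set over $\Delta[n]$, and let $\vB=(B_1,\dots,B_n)$ be simplicial sets.
Written out in elements, the \emph{box product} $\square_n(L;\vB)$ is the following cellular set.
A cell $(x;\vb)$ of shape $\mpp$ consists of an $m$-simplex $x$ of $L$, lying over $\alpha:[m]\to[n]$ say, and a $p_\ell$-simplex $b_i$ of $B_i$ whenever $\alpha(\ell-1)<i\le\alpha(\ell)$.
A morphism $[\beta;\boldsymbol\beta]$ into $\mpp$ acts on $x$ by $\beta$ and on such a $b_i$ by $\beta_\ell$; it discards $b_i$ if $\beta_\ell$ is undefined.
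We say that the cell \emph{contains} the objects in the image of $\alpha$ and \emph{omits} the others.
Note that $\square_n(\Delta[n];\Delta[q_1],\dots,\Delta[q_n])=\cell\nq$.

Now take inclusions $u:K\subset L$ over $\Delta[n]$ and $a_i:A_i\subset B_i$.
Choosing the domain or the codomain in each variable gives an $(n+1)$-cube of box products.
The \emph{Leibniz box product} $\lbox_n(u;\va)$ is the map to its last vertex from the colimit of the others.
This cube consists of $n+1$ subobjects of $\square_n(L;\vB)$ and their intersections, so the colimit is their union.
Hence $\lbox_n(u;\va)$ is an inclusion, and a cell $(x;\vb)$ is new if and only if
\begin{equation}\label{new}
x\notin K,\qquad\text{it contains $0$ and $n$,}\qquad\text{and }b_i\notin A_i\text{ for all }i.
\end{equation}
In particular, the \emph{suspension} $\Sigma=\square_1(\Delta[1];-)$ satisfies $\Sigma a=\lbox_1(\partial_1;a)$.

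\subsection{Horns and equivalence extensions}
We follow the notation of \cite{Maehara}.
The \emph{boundary inclusion} of $\cell\nq$ is $\lbox_n(\partial_n;\partial_{q_1},\dots,\partial_{q_n})$.

\begin{definition}
As $\nq$ varies, we obtain the following sets of maps.
\begin{itemize}
\item $\Hh$ consists of the \emph{inner horizontal horn inclusions} $\Lambda^k_h\nq\subset\cell\nq$, given by $\lbox_n(\lambda^k_n;\partial_{q_1},\dots,\partial_{q_n})$ for $0<k<n$.
\item $\Hv$ consists of the \emph{inner vertical horn inclusions}, obtained from a boundary inclusion by replacing one $\partial_{q_i}$ with an inner horn inclusion.
\item $\Ev$ consists of the \emph{vertical equivalence extensions}, obtained by replacing one $\partial_{q_i}$ with $e$.
\item $\Eh$ consists of the \emph{horizontal equivalence extensions}, which are the Leibniz products of $e$ with the boundary inclusions.
\item $\Ha$ consists of the \emph{alternative horn inclusions} $\Lambda_h^{k;\sigma}\nq\subset\cell\nq$ for $0<k<n$, whose domain is the union of all hyperfaces other than $\delta_h^{k;\sigma}$.
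\end{itemize}
\end{definition}

By \eqref{new}, a cell lies in $\Lambda^k_h\nq$ if and only if it omits an object other than $k$ or has a non-surjective component.
This gives the usual description of the horn.

\begin{lemma}\label{hyperfaces}
$\Lambda^k_h\nq$ is the union of the hyperfaces that are not of the form $\delta_h^{k;\sigma}$.
\end{lemma}
\begin{proof}
These hyperfaces visibly lie in the horn.
Conversely, a cell with a non-surjective component factors through a vertical hyperface.
So does a cell that omits $0$, unless $q_1=0$, in which case it factors through the hyperface omitting $0$.
The object $n$ is treated likewise.
Any other cell of the horn omits some $j\ne0,k,n$, and it factors through some $\delta_h^{j;\tau}$ because every chain extends to a shuffle.
\end{proof}

\subsection{Ara's model structure}
For $n\ge1$, the \emph{spine} $\Xi\nq\subset\cell\nq$ is the union of copies of $\Sigma I[q_i]$ placed between the objects $i-1$ and $i$, for $1\le i\le n$.
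We put $\Xi[0]=\cell[0]$.
Start with $\Sigma e$ and the spine inclusions, close under Leibniz product with $\Delta[0]\amalg\Delta[0]\subset J$, and then add $\Eh$.
The resulting set is $\JA$.

\begin{theorem}[{\cite[\S2.10, Theorem 2.14 and \S5.17]{Ara}}]\label{Ara}
In Ara's model structure on cellular sets, the cofibrations are the monomorphisms, and a map with fibrant codomain is a fibration exactly when it lifts against $\JA$.
\end{theorem}

The fibrant objects are the \emph{2-quasi-categories}.
In any model category, a cofibration is trivial as soon as all fibrations between fibrant objects lift against it \cite[Lemma 7.14]{JT}.
The trivial cofibrations of cellular sets therefore contain $\JA$.
They form a saturated class with right cancellation.

\section{Leibniz box products of arbitrary inclusions}\label{calculus}

\subsection{Changing the variables}
The three lemmas of this subsection are read off from \eqref{new}.

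\begin{lemma}\label{saturation}
Fix inclusions in all but one of the variables of $\lbox_n$.
The inclusions in the remaining variable that are sent into a given saturated class form a saturated class.
\end{lemma}
\begin{proof}
Retracts are preserved by functoriality.
By \eqref{new}, a new cell consists of exactly one new simplex from the remaining variable, together with data from the fixed variables.
So a square that is bijective on new simplices is sent to one that is bijective on new cells, and pushouts are preserved.
Finally, suppose that the remaining variable is the composite of a continuous chain $A^0\subset A^1\subset\cdots$.
Sorting the new cells by the stage at which their simplex appears verifies the hypotheses of Lemma~\ref{gluing} for the Leibniz box products of the steps $A^t\subset A^{t+1}$.
\end{proof}

Regard $\Delta[m]$ as lying over $\Delta[n]$ by a map $\alpha$.
Grouping the $b_i$ into tuples gives an isomorphism
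\begin{equation}\label{group}
\square_n(\Delta[m];\vB)\cong\square_m(\Delta[m];\vB'),\qquad
B'_j=\prod_{\alpha(j-1)<i\le\alpha(j)}B_i.
\end{equation}

\begin{lemma}\label{regroup}\hfill
\begin{itemize}
\item[(i)] If $v$ is an inclusion of simplicial sets, then $v\ltim\lbox_n(u;\va)\cong\lbox_n(v\ltim u;\va)$.
\item[(ii)] Let $u:K\subset\Delta[m]$ be a boundary or inner horn inclusion, lying over $\Delta[n]$ by $\alpha$.
If $\alpha(0)=0$ and $\alpha(m)=n$, then $\lbox_n(u;\va)\cong\lbox_m(u;\va')$, where $a'_j$ is the Leibniz product of the $a_i$ with $\alpha(j-1)<i\le\alpha(j)$.
Otherwise $\lbox_n(u;\va)$ is an isomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), both codomains consist of triples $(y,x;\vb)$, and on either side a triple is new exactly when $y$ and $(x;\vb)$ are.
In (ii), every simplex outside $K$ contains $0$ and $m$.
Its image in $\Delta[n]$ thus contains $0$ and $n$ exactly when $\alpha(0)=0$ and $\alpha(m)=n$.
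In that case \eqref{group} matches up the new cells, and otherwise there are none.
\end{proof}

\begin{lemma}\label{merge}
Let $0<k<n$, and let $D$ be the domain of $\lbox_n(\lambda^k_n;\va)$.
Write $a_k\ltim a_{k+1}$ as $P\subset B_k\times B_{k+1}$, and let $M$ be any intermediate simplicial subset.
Enlarge $D$ to $D_M$ by adding those new cells that omit $k$ and have $(b_k,b_{k+1})\in M$.
Then $D_M$ is a cellular subset, and $D\subset D_M$ is a pushout of
\[
\lbox_{n-1}(\partial_{n-1};a_1,\dots,a_{k-1},\,P\subset M,\,a_{k+2},\dots,a_n).
\]
If $M=B_k\times B_{k+1}$, then $D_M$ is the domain of $\lbox_n(\partial_n;\va)$.
\end{lemma}
\begin{proof}
Use \eqref{group}, for the injection $[n-1]\to[n]$ that omits $k$, to embed the codomain of the displayed map in $\square_n(\Delta[n];\vB)$.
By \eqref{new}, its new cells are exactly its cells outside $D$, and these are the cells that were added.
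So $D_M$ is its union with $D$, and the pushout criterion applies.
The last assertion holds because a simplex outside $\Lambda^k[n]$ lies in $\partial\Delta[n]$ exactly when it omits $k$.
\end{proof}

For example, the inclusion of $\Lambda^1_h[2;1,1]$ into the boundary is a pushout of the suspension of the inclusion of the perimeter into the square $\Delta[1]\times\Delta[1]$.

\subsection{Anodyne variables give anodyne products}
Let $\K$ be the saturated class of simplicial inclusions generated by $e$ and the inner horn inclusions.
We first need the simplicial case of \cite[Lemma 5.1]{Maehara}.
As in the proof given there, we insert a vertex $\lozenge$, but one pairing will suffice.

\begin{lemma}\label{J}
The map $e\ltim\partial_n$ is inner anodyne for $n\ge1$.
\end{lemma}
\begin{proof}
A non-degenerate new simplex of $J\times\Delta[n]$ is a list $w_0|\cdots|w_n$ of non-empty alternating words in $\lozenge$ and $\blacklozenge$ in which $\blacklozenge$ occurs; the word $w_i$ records the vertices lying over $i$.
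Let $w_i$ be the first word containing $\blacklozenge$.
Call the simplex \emph{marked} if $i=0$ and $w_0$ ends in $\lozenge$, or if $i>0$ and $w_i$ begins with $\lozenge$, and take that letter as the pivot.
Since $n\ge1$, the pivot is neither first nor last.
Deleting it is a bijection from the marked simplices to the unmarked ones.
Order the resulting pairs by the number of letters $\blacklozenge$, and then by dimension.

Delete a letter other than the pivot from a marked simplex, and suppose that the result is still new.
If the letter is a $\blacklozenge$, or a $\lozenge$ in the interior of a word, then the result is a possibly trivial degeneracy of a non-degenerate simplex with fewer letters $\blacklozenge$.
Otherwise the letter is a $\lozenge$ at one end of a word, and the result is a marked simplex of lower dimension.
So Lemma~\ref{pairing} applies.
\end{proof}

As $e\ltim\partial_0=e$, this lemma and Theorem~\ref{Joyal} show that $\K$ is closed under Leibniz products with arbitrary inclusions.

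\begin{proposition}\label{anodyne}
Let $u$ be an inclusion over $\Delta[n]$, and let $a_1,\dots,a_n$ be simplicial inclusions.
Then $\lbox_n(u;\va)$ belongs to:
\begin{itemize}
\item[(i)] $\sat(\Hh)$ if $u$ is inner anodyne;
\item[(ii)] $\sat(\Hv)$ if some $a_i$ is inner anodyne; and
\item[(iii)] $\sat(\Hv\cup\Ev)$ if some $a_i$ is in $\K$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{saturation}, we may assume that $u:K\subset\Delta[m]$ is an inner horn inclusion in (i), and a boundary inclusion in (ii) and (iii).
By Lemma~\ref{regroup}(ii), we may then assume that $\Delta[m]\to\Delta[n]$ is the identity.
The hypothesis on $\va$ survives this step, since both $\K$ and the inner anodyne maps are closed under Leibniz products with inclusions.
Now apply Lemma~\ref{saturation} to each $a_i$ in turn.
The distinguished one becomes an inner horn inclusion in (ii), and an inner horn inclusion or $e$ in (iii).
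All others become boundary inclusions.
The resulting map is one of the stated generators.
\end{proof}

\section{Ara's generators and Oury's generators}\label{comparison}

\subsection{Horizontal horns are built on spines}
Define the \emph{width} of a cell of $\cell\nq$ to be the difference between the last and first objects that it contains.
Let $\Xi_h\nq$ consist of the cells of width at most $1$.
For $n\ge1$ it is the union of the $n$ suspensions $\Sigma\Delta[q_i]$, which meet only in objects.
Consequently
\begin{equation}\label{spine}
\Xi\nq\subset\Xi_h\nq\text{ is a composite of pushouts of the }\Sigma I[q_i]\subset\Sigma\Delta[q_i].
\end{equation}
The latter maps are the spine inclusions of the $[1;q_i]$.

In \cite[\S3.1]{Maehara}, faces are glued to the spine along their first horizontal horns.
Letting the position of the horn vary gives the following lemma, which serves both directions of the comparison.

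\begin{lemma}\label{horn}
For $0<k<n$, the inclusion $\Xi_h\nq\subset\Lambda^k_h\nq$ is a finite composite of pushouts of inner horizontal horn inclusions $\Lambda^j_h\mpp\subset\cell\mpp$, where each $\mpp$ is the domain of a proper face of $\nq$.
\end{lemma}
\begin{proof}
For all $s,t\in[n]$ with $t-s\ge2$, choose an object $c(s,t)$ strictly between them, taking $c(0,n)=k$.
Call a face $\phi:\mpp\to\nq$ with first object $s$ and last object $t$ \emph{marked} if $t-s\ge2$ and $\phi(j)=c(s,t)$ for some $j$, necessarily with $0<j<m$.
Order the marked faces by width, and then by dimension.
We apply Lemma~\ref{gluing} to $\Xi_h\nq\subset\cell\nq$, using the marked faces and their horns $\Lambda^j_h\mpp$.

For (a), recall that a cell $y$ lies outside $\Lambda^j_h\mpp$ exactly when it contains every object except possibly $j$ and all of its components are surjective.
For such a $y$, the cell $x=[\alpha;\boldsymbol\alpha]=\phi y$ has the same first and last objects $s,t$ as $\phi$, and it determines $\phi$ as follows.
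The objects of $\phi$ are those of $x$ together with $c(s,t)$.
The chain of $\phi$ between consecutive objects $s'<t'$ is the image of the map $(\alpha_i)_{s'<i\le t'}$ into $\hom(s',t')$.
Since $\phi$ is monic, $x$ determines $y$ too.
Conversely, this recipe factors every cell $x$ of width at least $2$ in the required way.

For (b), Lemma~\ref{hyperfaces} lets us consider only the cells $\phi\psi$, where $\psi$ is a hyperface containing $j$.
If $\psi$ contains $0$ and $m$, then $\phi\psi$ is a marked face of the same width as $\phi$ and of lower dimension.
If not, then $\phi\psi$ has smaller width, so it lies in $\Xi_h\nq$ or factors through a marked face of smaller width.

The last marked face is the identity, which is glued along $\Lambda^k_h\nq$.
The preceding stage is therefore $\Lambda^k_h\nq$ itself.
\end{proof}

When $\mathbf q=\mathbf 0$, everything in this lemma is a simplicial set.
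It then says that $I[n]\subset\Lambda^k[n]$ is a composite of pushouts of inner horn inclusions of dimension less than $n$.
In particular, $I[n]\subset\Delta[n]$ is inner anodyne.

\subsection{Ara's generators are built from Oury's}

\begin{lemma}\label{Ara from Oury}
The spine inclusions lie in $\sat(\Hh\cup\Hv)$, and
\[
\JA\subset\sat\bigl(\Hh\cup\Hv\cup\Ev\cup\{e\}\bigr).
\]
\end{lemma}
\begin{proof}
The inclusion $\Xi\nq\subset\Xi_h\nq$ is in $\sat(\Hv)$ by \eqref{spine} and Proposition~\ref{anodyne}(ii).
The inclusion $\Xi_h\nq\subset\cell\nq$ is an equality for $n\le1$, and is in $\sat(\Hh)$ for $n\ge2$ by Lemma~\ref{horn}.
This proves the first assertion.

Thus $\mathcal A=\sat(\Hh\cup\Hv\cup\Ev)$ contains the spine inclusions, and it also contains $\Sigma e\in\Ev$.
We claim that it is closed under Leibniz product with any simplicial inclusion $v$.
It is enough to check this on a generator $\lbox_n(u;\va)$, for which the product is $\lbox_n(v\ltim u;\va)$ by Lemma~\ref{regroup}(i).
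If the generator is in $\Hh$, then $v\ltim u$ is inner anodyne and Proposition~\ref{anodyne}(i) applies.
Otherwise Proposition~\ref{anodyne}(iii) applies.

Only $\Eh$ remains.
By Lemma~\ref{regroup}(i), its members are the maps
\[
\lbox_n(e\ltim\partial_n;\partial_{q_1},\dots,\partial_{q_n}).
\]
For $n=0$ this is $e$.
For $n\ge1$ it is in $\sat(\Hh)$ by Lemma~\ref{J} and Proposition~\ref{anodyne}(i).
\end{proof}

\subsection{Oury's generators are trivial cofibrations}
The next lemma applies in particular to the class of trivial cofibrations.

\begin{lemma}\label{Oury from Ara}
Let $\T$ be a saturated class of cellular inclusions with right cancellation.
If $\T$ contains $\Sigma e$ and the spine inclusions, then it contains $\Hh\cup\Hv\cup\Ev$.
\end{lemma}
\begin{proof}
By \eqref{spine} and cancellation, $\Xi_h\nq\subset\cell\nq$ is in $\T$.
For $0<k<n$, factor this map as
\[
\Xi_h\nq\subset\Lambda^k_h\nq\subset\cell\nq.
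\]
If $\T$ contains the inner horizontal horn inclusions of lower dimension, then it contains the first factor by Lemma~\ref{horn}, and hence the second.
By induction, $\Hh\subset\T$.

For $\Hv$ and $\Ev$, we show by induction on $n\ge1$ that
\[
\lbox_n(\partial_n;\va)\in\T\quad\text{whenever some $a_i$ is in $\K$.}
\]
Let $n=1$.
The simplicial inclusions $a$ with $\Sigma a\in\T$ form a class with right cancellation, which is saturated by Lemma~\ref{saturation}.
It contains $e$ and each $I[q]\subset\Delta[q]$.
The induction of the previous paragraph, with $\mathbf q=\mathbf 0$, shows that it contains the inner horn inclusions.
So it contains $\K$.

Let $n\ge2$.
Lemma~\ref{merge}, with $k=1$ and $M=B_1\times B_2$, gives inclusions
\[
D\subset D_M\subset\square_n(\Delta[n];\vB).
\]
Their composite is $\lbox_n(\lambda^1_n;\va)$, which is in $\sat(\Hh)\subset\T$ by Proposition~\ref{anodyne}(i).
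The first is a pushout of $\lbox_{n-1}(\partial_{n-1};a_1\ltim a_2,a_3,\dots,a_n)$.
One of these $n-1$ variables is in $\K$, so the first inclusion is in $\T$ by induction.
By cancellation so is the second, which is $\lbox_n(\partial_n;\va)$.
\end{proof}

\section{Horns that miss a single hyperface}\label{alternative}

Everything we need to know about $\Ha$ is contained in the following lemma.
Its proof uses the corners of shuffles, as does \cite[\S4]{Maehara}, but it takes place in a product of two simplices.

\begin{lemma}\label{alt}
For $0<k<n$ and every shuffle $\sigma$ of $[q_k]\times[q_{k+1}]$, the inclusion $\Lambda^k_h\nq\subset\Lambda_h^{k;\sigma}\nq$ is in $\sat(\Hv)$.
\end{lemma}
\begin{proof}
Let $P\subset\Delta[q_k]\times\Delta[q_{k+1}]$ be the map $\partial_{q_k}\ltim\partial_{q_{k+1}}$, and let $M$ be the union of $P$ and the shuffles other than $\sigma$.
A cell outside $\Lambda^k_h\nq$ factors through $\delta_h^{k;\tau}$ exactly when it omits $k$ and its pair of components $(\alpha_k,\alpha_{k+1})$ lands in $\tau$.
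By Lemma~\ref{hyperfaces}, our inclusion is therefore the map $D\subset D_M$ of Lemma~\ref{merge}, with $a_i=\partial_{q_i}$.
In view of Proposition~\ref{anodyne}(ii), it suffices to show that $P\subset M$ is inner anodyne.

The non-degenerate simplices outside $P$ are the paths from $(0,0)$ to $(q_k,q_{k+1})$ with steps $(1,0)$, $(0,1)$ and $(1,1)$; we call them simply \emph{paths}.
Put $N=q_k+q_{k+1}$.
Write the vertices of a shuffle $\tau$ as $(\tau_i,i-\tau_i)$ for $0\le i\le N$, and set
\[
d(\tau)=\sum_i|\tau_i-\sigma_i|.
\]
The shuffles containing a path $\pi$ arise by replacing each diagonal step with one of the two routes around its unit square.
The middle vertices of these two routes have the same index and first coordinates differing by $1$, so one route contributes strictly more to $d$ than the other.
Hence there is a unique shuffle $\pi^+$ containing $\pi$ for which $d$ is greatest.
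The path $\pi$ lies in $M$ if and only if $\pi^+\ne\sigma$.

Fix a shuffle $\tau\ne\sigma$.
Let $C(\tau)$ be the set of $0<i<N$ at which $\tau$ turns by the route that contributes more, that is, at which
\[
\bigl(\tau_{i-1}<\tau_i=\tau_{i+1}\text{ and }\sigma_i<\tau_i\bigr)
\quad\text{or}\quad
\bigl(\tau_{i-1}=\tau_i<\tau_{i+1}\text{ and }\tau_i<\sigma_i\bigr).
\]
This set has no two consecutive elements $i,i+1$.
Indeed, they would give either $\sigma_i<\tau_i=\tau_{i+1}<\sigma_{i+1}$ or $\tau_i<\sigma_i\le\sigma_{i+1}<\tau_{i+1}$, whereas $\sigma$ and $\tau$ increase by at most $1$ at each step.
It follows that the paths with $\pi^+=\tau$ are exactly those obtained from $\tau$ by deleting the vertices indexed by a subset of $C(\tau)$.

The set $C(\tau)$ is also non-empty.
Exchanging the two coordinates if necessary, we can find a maximal non-empty interval $r\le i\le s$ on which $\tau_i>\sigma_i$.
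Then $0<r\le s<N$, and maximality gives $\tau_{r-1}<\tau_r$ and $\tau_s=\tau_{s+1}$.
The least $i\ge r$ with $\tau_i=\tau_{i+1}$ belongs to $C(\tau)$.

For each $\tau\ne\sigma$, choose a vertex indexed by $C(\tau)$ as the pivot, and pair off the paths with $\pi^+=\tau$ by deleting it.
Order all of these pairs by decreasing $d(\tau)$, and then by increasing dimension.
Suppose that we delete some other vertex from the larger member of a pair.
The result lies in $P$ or is a path $\pi$ contained in $\tau$.
In the latter case either $d(\pi^+)>d(\tau)$, or $\pi^+=\tau$ and $\pi$ still contains the pivot.
Either way $\pi$ belongs to an earlier pair, and Lemma~\ref{pairing} applies.
\end{proof}

\begin{corollary}\label{alt cor}
We have $\Hh\subset\sat(\Ha\cup\Hv)$, and the maps in $\Ha$ are trivial cofibrations.
\end{corollary}
\begin{proof}
Consider $\Lambda^k_h\nq\subset\Lambda^{k;\sigma}_h\nq\subset\cell\nq$.
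The first assertion follows from Lemma~\ref{alt} by composition.
The second follows from Lemmas~\ref{Oury from Ara} and~\ref{alt} by cancellation.
\end{proof}

\section{Fibrations into 2-quasi-categories}\label{final}

\begin{theorem}[Maehara]\label{main}
For a map $f$ of cellular sets whose codomain is a 2-quasi-category, these conditions are equivalent:
\begin{itemize}
\item[(i)] $f$ is a fibration in Ara's model structure;
\item[(ii)] $f$ lifts against $\JA$;
\item[(iii)] $f$ lifts against $\Hh\cup\Hv\cup\Ev\cup\{e\}$; and
\item[(iv)] $f$ lifts against $\Ha\cup\Hv\cup\Ev\cup\{e\}$.
\end{itemize}
\end{theorem}
\begin{proof}
The maps in (iv) are trivial cofibrations by Lemma~\ref{Oury from Ara}, Corollary~\ref{alt cor} and the fact that $e\in\JA$.
So (i) implies (iv).
Next, (iv) implies (iii) by Corollary~\ref{alt cor}, and (iii) implies (ii) by Lemma~\ref{Ara from Oury}.
Finally, (ii) implies (i) by Theorem~\ref{Ara}.
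\end{proof}

We also recover the two consequences drawn in \cite[\S6]{Maehara}.

\begin{corollary}
A cellular set $X$ is a 2-quasi-category if and only if $X\to\cell[0]$ lifts against $\Hh\cup\Hv\cup\Ev$.
The same holds with $\Ha$ in place of $\Hh$.
\end{corollary}
\begin{proof}
Lifting against $e$ is automatic here, because $e$ is a split monomorphism.
\end{proof}

\begin{corollary}
Let $F$ be a left adjoint from cellular sets to a model category, and suppose that it sends monomorphisms to cofibrations.
Then $F$ is left Quillen if and only if it sends $\Hh\cup\Hv\cup\{e,\Sigma e\}$ to trivial cofibrations.
The same holds with $\Ha$ in place of $\Hh$.
\end{corollary}
\begin{proof}
The conditions are necessary because all of these maps are trivial cofibrations.
Conversely, let $\T$ be the class of inclusions that $F$ sends to trivial cofibrations.
It is saturated and has right cancellation.
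Under either hypothesis it contains $\Hh\cup\Hv$, by Corollary~\ref{alt cor}.
It then contains the spine inclusions by Lemma~\ref{Ara from Oury}, the set $\Ev$ by Lemma~\ref{Oury from Ara}, and $\JA$ by Lemma~\ref{Ara from Oury} again.
By Theorem~\ref{Ara}, the right adjoint of $F$ preserves fibrant objects and fibrations between them.
Hence $F$ preserves trivial cofibrations by \cite[Lemma 7.14]{JT}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ara}
Dimitri Ara.
\newblock Higher quasi-categories vs higher Rezk spaces.
\newblock {\em J. K-Theory}, 14(3):701--749, 2014.

\bibitem{Gindi}
Harry Gindi.
\newblock Coherent nerves for higher quasicategories.
\newblock {\em Theory Appl. Categ.}, 37:709--817, 2021.
\newblock See also arXiv:1810.10075.

\bibitem{JT}
Andr\'e Joyal and Myles Tierney.
\newblock Quasi-categories vs Segal spaces.
\newblock In {\em Categories in algebra, geometry and mathematical physics}, Contemp. Math. 431, pages 277--326. Amer. Math. Soc., 2007.

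\bibitem{HTT}
Jacob Lurie.
\newblock {\em Higher topos theory}.
\newblock Annals of Mathematics Studies 170. Princeton University Press, 2009.

\bibitem{Maehara}
Yuki Maehara.
\newblock Inner horns for 2-quasi-categories.
\newblock {\em Adv. Math.}, 363:107003, 2020.
\newblock arXiv:1902.08720.

\bibitem{Maehara:Gray}
Yuki Maehara.
\newblock The Gray tensor product for 2-quasi-categories.
\newblock {\em Adv. Math.}, 377:107461, 2021.
\newblock arXiv:2003.11757.

\bibitem{Moss}
Sean Moss.
\newblock Another approach to the Kan--Quillen model structure.
\newblock {\em J. Homotopy Relat. Struct.}, 15:143--165, 2020.

\bibitem{Oury}
David Oury.
\newblock {\em Duality for Joyal's category $\Theta$ and homotopy concepts for $\Theta_2$-sets}.
\newblock PhD thesis, Macquarie University, 2010.

\bibitem{Rezk}
Charles Rezk.
\newblock A Cartesian presentation of weak $n$-categories.
\newblock {\em Geom. Topol.}, 14(1):521--571, 2010.

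\end{thebibliography}

\end{document}
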